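# Canard-induced mixed mode oscillations in the noisy FitzHugh–Nagumo model of an excitable glow discharge: a limit law for the pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed mode oscillations (MMOs) of an excitable glow discharge have been modelled by the FitzHugh–Nagumo (FHN) equations near their canard point. We determine the law of the whole sequence of small and large oscillations when weak white noise acts on the control parameter. As the time scale ratio $\epsilon$ tends to zero, this sequence is asymptotically the sign sequence of the Gaussian chain $Z_k=\rho\max(Z_{k-1},0)+m+G_k$, with explicit $m$ and $\rho$. The memory coefficient $\rho$ falls from 1 to 0 at noise levels $\exp(-c\,\epsilon^{-1/3})$. For stronger noise the number of small oscillations between spikes obeys a Sparre Andersen law, and only for weaker noise is it geometric. We also obtain the fraction of spikes in a long record. In every case the most probable number of small oscillations is zero, so this regime of the model does not explain the preferred numbers seen in the plasma.

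## I. Introduction

Near the threshold of an excitable system, a tiny change of the control parameter turns small oscillations into relaxation spikes. This canard explosion is well understood for planar systems [1–3]. Nurujjaman and Iyengar [4] observed small and large oscillations alternating in a glow discharge perturbed by a magnetic field. They attributed the alternation to canards and supported this by integrating the FHN equations. Shaw, Iyengar and Nurujjaman [5] later suggested that the field acts as a source of noise, and simulated a noisy FHN-like model. These comparisons are qualitative.

It is known that noise produces MMOs in planar models [6]. Muratov and Vanden-Eijnden [7] found five noise regimes by formal asymptotics, including bursts and rare clusters of spikes. Sowers [8] proved a limit theorem for the random choice between a canard with a head and one without. The closest work is that of Berglund and Landon [9], who allow noise in both variables. They proved that, at fixed parameters, the number $N$ of small oscillations between spikes has an asymptotically geometric tail, and they bounded its mean for weak noise. In the transition region they derived a Gaussian approximation for the probability of a spike at a single passage. These results do not give the limiting law of $N$ in that region, because successive passages are dependent.

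In this paper we find that dependence and prove a limit theorem for the entire pattern. It covers all weak noise levels at which the small oscillations are in fact small. The idea of following the orbit between passages near the separatrix, using the approximate first integral of Refs. [2,3], comes from Refs. [7,9]. Autoregressive return maps were used for a different problem, bursting near a stable cycle, in Ref. [10]. The limit theorem and the noise scale $\exp(-c\,\epsilon^{-1/3})$ are, to our knowledge, new.

Section II describes the model and its autonomous dynamics. Section III states and discusses the results, Section IV proves them, and Section V concludes.

## II. Model and autonomous dynamics

We add white noise to the control parameter $a$ of the model in Ref. [4]:

$$
\epsilon\,dx=(F(x)-y)\,dt,\qquad dy=(x+a)\,dt+\sigma\,dB_t,\qquad F(x)=x-\frac{x^3}{3}. \tag{1}
$$

Here $B$ is a standard Brownian motion. The initial point is fixed, with $x_0<-1$ and $y_0\ge F(x_0)$.

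Without noise there are no sustained MMOs. The maxima of $x$ lie on the arc $y=F(x)$, $x>-a$, which is transversal to the flow. A planar orbit crosses such an arc in monotone order, so the successive maxima are monotone. An alternation seen in a simulation of the autonomous equations must therefore come from a perturbation, such as integration error.

The canard explosion occurs at $a_c=1-\epsilon/8+O(\epsilon^2)$, which Lemma 1 defines precisely. Put

$$
s=\sigma\epsilon^{-3/4},\qquad \ell=\ln(1/s).
$$

We let $a$ and $\sigma>0$ depend on $\epsilon$ and assume that, as $\epsilon\to0$,

$$
s\to0,\qquad \epsilon\ell\to0, \tag{2}
$$

$$
\sqrt2\,\pi^{1/4}\,\frac{\epsilon^{1/4}(a-a_c)}{\sigma}\to m\in\mathbb R,\qquad
\exp\Big(-\frac{\sqrt2}{3}\,\epsilon^{1/2}\ell^{3/2}\Big)\to\rho\in[0,1]. \tag{3}
$$

The first condition in (2) says that the noise is weak. The second says that the small oscillations, whose amplitude will be of order $\sqrt{\epsilon\ell}$, shrink to zero. The limits (3) exist along a subsequence whenever $a-a_c=O(\sigma\epsilon^{-1/4})$.

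An *oscillation* begins when $x$ reaches $-1+\sqrt\epsilon$ after having been below $-1-\sqrt\epsilon$. It ends when $x$ is next below $-1-\sqrt\epsilon$. It is *large*, or a *spike*, if $x$ exceeds $0$ during it, and *small* otherwise.

## III. Results and discussion

Write $z_+=\max(z,0)$, and let $\Phi$ be the standard normal distribution function. For independent standard normal variables $G_k$, define

$$
Z_0=0,\qquad Z_k=\rho\,(Z_{k-1})_++m+G_k. \tag{4}
$$

**Theorem 1.** *Assume (2) and (3). For each $\epsilon$, the $G_k$ can be constructed jointly with the solution of (1) so that the following hold for any integers $1\le n(\epsilon)\le s^{-1/6}$.*

*(a) The fraction of indices $k\le n$ at which "the $k$th oscillation is large" disagrees with "$Z_k<0$" tends to zero in probability.*

*(b) With probability $1-O(s^{1/30})$, each of the first $n$ oscillations either has $\max x=-1+O(\sqrt{\epsilon\ell})$ or reaches $x=1.9$.*

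The chain (4) starts afresh after each negative value. Let $N$ be the number of positive values before the first negative one, and set

$$
S_k=\mathbb P(N\ge k)=\int_{(0,\infty)^k}\prod_{j=1}^k\Phi'(z_j-\rho z_{j-1}-m)\,dz_j,\qquad
\nu(\rho,m)=\Big(\sum_{k\ge0}S_k\Big)^{-1}, \tag{5}
$$

where $z_0=0$ and $S_0=1$.

Taking $n$ fixed in Theorem 1 shows that the successive numbers of small oscillations between spikes converge to independent copies of $N$, which may be infinite. Taking $n\to\infty$ shows that the fraction of spikes among the first $n$ oscillations converges in probability to $\nu(\rho,m)$.

**Theorem 2.** *The limit law has the following properties.*

*(a) $\mathbb P(N=0)=\Phi(-m)$. The law of $N$ is geometric if and only if $\rho=0$. In that case $\nu=\Phi(-m)$, and otherwise $\nu<\Phi(-m)$.*

*(b) For $\rho=1$ and $|t|<1$,*

$$
\sum_{k\ge0}S_kt^k=\exp\sum_{k\ge1}\frac{t^k}{k}\,\Phi(m\sqrt k). \tag{6}
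$$

*Hence $\nu=\exp\big(-\sum_{k\ge1}\Phi(m\sqrt k)/k\big)$ for $m<0$, and $\nu=0$ for $m\ge0$. At $m=0$, $S_k=\binom{2k}{k}4^{-k}$.*

*(c) The function $\nu$ is continuous on $[0,1]\times\mathbb R$, and it is positive when $\rho<1$.*

*(d) The hazard $\mathbb P(N=k\mid N\ge k)$ is nonincreasing in $k$, and $\mathbb P(N=k)$ is strictly decreasing.*

There are thus three regimes.

| Noise level | $\rho$ | Law of $N$ |
|---|---|---|
| $1\ll\ell\ll\epsilon^{-1/3}$ | $1$ | first passage of a Gaussian random walk |
| $\ell\sim c\,\epsilon^{-1/3}$ | $\exp(-\sqrt2\,c^{3/2}/3)$ | first passage of a Gaussian autoregression |
| $\epsilon^{-1/3}\ll\ell\ll\epsilon^{-1}$ | $0$ | geometric |

The first row contains every power law $\sigma=\epsilon^\gamma$ with $\gamma>3/4$. For such noise the single-passage probability does not give the frequency of spikes. At $a=a_c$, a spike is followed at once by another with probability $1/2$. Yet $\mathbb P(N=k)\sim k^{-3/2}/(2\sqrt\pi)$, and the fraction of spikes tends to zero. This does not conflict with the geometric tail of Ref. [9], which concerns $k\to\infty$ at fixed $\epsilon$.

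Both parameters can be read from a time series. The frequency of back-to-back spikes gives $m$, and $S_2$ then gives $\rho$. For example, $S_2=\tfrac14+\tfrac1{2\pi}\arctan\rho$ at $m=0$.

Theorem 2(d) also tests the model against the experiment. The model produces clusters of spikes and long stretches of small oscillations, and such stretches are reported in Ref. [4]. But that work typically finds five small oscillations between spikes, and two at higher field. No choice of $m$ and $\rho$ makes a nonzero count the most probable one.

## IV. Model analysis

All estimates are for small $\epsilon$ and are uniform over the paths considered. Constants $C$ do not depend on $\epsilon$, and powers of $\ell$ are $s^{-o(1)}$.

### A. The maximal canard

The next fact is classical [1,3]. We prove it in the form needed.

**Lemma 1.** *There are $a_c=1-\epsilon/8+O(\epsilon^2)$ and $P\in C^1[-\frac12,\frac12]$, with*

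$$
P(u)=(2-u)^{-1}+O(\epsilon),\qquad P'(u)=(2-u)^{-2}+O(\sqrt\epsilon),
$$

*such that $y=F(x)-\epsilon P(x+1)$ is an orbit segment of (1) for $\sigma=0$ and $a=a_c$.*

*Proof.* With $u=x+1$ and $a_c=1+\epsilon\beta$, invariance means

$$
\epsilon P'=u(2-u)-(u+\epsilon\beta)/P .
$$

Put $\lambda(u)=u(2-u)^2$ and $U=[(2-u)^{-2}-(2-u)/8]/\lambda$, which is smooth at $u=0$. Substituting $P=(2-u)^{-1}+\epsilon(U+R)$ and $\beta=-\frac18+\gamma$ gives

$$
\epsilon R'=\lambda R-\gamma(2-u)+\psi,\qquad \psi=\epsilon\,\mathcal N(u,R,\gamma,\epsilon),
$$

where $\mathcal N$ is smooth for bounded $R,\gamma$ and small $\epsilon$.

First regard $\psi$ as given, impose $R(\pm\frac12)=0$, and let $\Psi(u)=\int_0^u\lambda$. The unique solution is

$$
\gamma=\frac{\int e^{-\Psi/\epsilon}\psi\,du}{\int e^{-\Psi/\epsilon}(2-u)\,du},\qquad
R(u)=-\frac1\epsilon\int_u^{\pm1/2}e^{(\Psi(u)-\Psi(r))/\epsilon}\big[\psi(r)-\gamma(2-r)\big]dr,
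$$

where we take the sign of $u$ in the upper limit. In the last integral $\Psi(r)-\Psi(u)\ge(r-u)^2$. Hence $|\gamma|\le\|\psi\|_\infty$ and $\|R\|_\infty\le C\epsilon^{-1/2}\|\psi\|_\infty$.

The nonlinear problem is therefore a contraction on the unit ball of pairs $(R,\gamma)$. Its fixed point has $\gamma=O(\epsilon)$ and $R=O(\sqrt\epsilon)$. The equation then gives $\epsilon R'=O(\sqrt\epsilon)$. ∎

### B. Local variables

Let $h=\sqrt\epsilon$, and set

$$
x=-a_c+hX,\qquad y=y_c+\epsilon Y,\qquad t=h\tau,\qquad y_c=F(-a_c)-\epsilon P(1-a_c).
$$

With primes now denoting $d/d\tau$ on path variables, (1) becomes

$$
X'=f(X)-Y,\qquad dY=(X+\Delta)\,d\tau+s\,dW. \tag{7}
$$

Here $W$ is a standard Brownian motion, $\Delta=(a-a_c)/h=O(s)$, and

$$
f(X)=(F(x)-y_c)/\epsilon=f(0)+O(h)X+a_cX^2-hX^3/3 .
$$

For $|x+1|\le\frac12$ put $p(X)=P(x+1)$ and $\varphi=f-p$. The canard is the curve $Y=\varphi(X)$, with $\varphi(0)=0$ and $d\varphi/dX=X/p$. Define

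$$
\kappa=\frac1{p(0)},\qquad q=X\Big(\kappa-\frac1p\Big),\qquad
I(X)=\int_0^X\frac{r\,dr}{p(r)^2},\qquad Q(X)=\int_0^X\frac{q(r)}{p(r)}\,dr .
$$

Then $Q=\kappa\varphi-I$. Lemma 1 gives $d(1/p)/dX=-h(1+O(h))$, so

$$
q=(1+O(h))\,hX^2\ge0. \tag{8}
$$

Since $h\sqrt\ell\to0$, on $|X|\le2\sqrt\ell$ we have

$$
p=\tfrac12+o(1),\qquad \varphi=(1+o(1))X^2,\qquad I=(2+o(1))X^2 .
$$

Fix $L=\sqrt{\ell/6}$ and $b=\sqrt\ell/2$. Thus $L<b$ and $e^{-I(\pm L)}=s^{1/3+o(1)}$.

We will restart the clock and $W$ at various stopping times. After a restart put $\omega(\tau)=\Delta\tau+sW_\tau$. Call the noise *quiet* if $|\omega|\le w:=s\ell^2$ on $[0,\ell]$. This fails with probability at most $2e^{-\ell^3/8}=O(s)$.

The variables $\eta=Y-\omega$ and $\zeta=\eta-\varphi(X)$ satisfy ordinary differential equations:

$$
X'=p-\zeta-\omega,\qquad \eta'=X,\qquad \zeta'=\frac Xp(\zeta+\omega). \tag{9}
$$

We use two nearly conserved quantities, $J=\zeta e^{-I(X)}$ and $K=\zeta e^{-\kappa\eta}$. Direct computation gives

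$$
J'=\frac Xp e^{-I}\omega+\frac{X}{p^2}(\zeta+\omega)J,\qquad
K'=-qK+\frac Xp e^{-\kappa\eta}\omega,\qquad
J=Ke^{\kappa\zeta+Q(X)}. \tag{10}
$$

Suppose the noise is quiet, and that $|X|\le2\sqrt\ell$ and $\eta\ge(1-o(1))\ell/6$ on $[\tau_a,\tau_b]\subset[0,\ell]$. Then $e^{-\kappa\eta}\le s^{1/3-o(1)}$. Because $q\ge0$, (10) gives

$$
K(\tau_b)=\exp\Big(-\int_{\tau_a}^{\tau_b}q\,d\tau\Big)K(\tau_a)+O(s^{1.3}). \tag{11}
$$

When the path arrives at $X=-L$, its *entry value* is $J_{\rm in}=(Y-\varphi(-L))e^{-I(-L)}$. This equals $J(0)$ after a restart there. For quiet noise it differs from the value of $J$ before that restart by $\omega e^{-I(-L)}=O(s^{1.3})$.

### C. Passage through the fold

Let $\bar X'=p(\bar X)$ with $\bar X(0)=-L$. Let $T=O(\sqrt\ell)$ be the time at which $\bar X=L$. Put

$$
g=e^{-I(\bar X)},\qquad v^2=\int_0^Tg^2\,d\tau,\qquad G=\frac1v\int_0^Tg\,dW,\qquad m_\epsilon=\frac{\Delta}{sv}\int_0^Tg\,d\tau .
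$$

Then $G$ is standard normal. Since $d\tau=d\bar X/p$, dominated convergence gives $v^2\to\sqrt\pi$ and $\int g\,d\tau\to\sqrt{2\pi}$. Hence $m_\epsilon\to m$ by (3).

**Lemma 2.** *Let $X(0)=-L$ and $|J(0)|\le s^{0.82}$, with quiet noise. On $[0,T]$ we have $X'=\frac12+o(1)$, $|J|\le s^{0.8}$, $|\zeta|\le s^{0.46}$ and $|X-\bar X|\le C\sqrt\ell\,s^{0.46}$. Moreover,*

$$
J_*:=J(T)=J(0)+sv(m_\epsilon+G)+O(s^{5/4}),\qquad |J_*-J(0)|\le4w. \tag{12}
$$

*Proof.* Work up to the first time at which $|J|=s^{0.8}$ or $|X|=L+1$. Until then $|\zeta|\le s^{0.8-1/3-o(1)}\le s^{0.46}$. The two terms of $J'$ in (10) are therefore $O(w)$ and $O(s^{1.26-o(1)})$. Also

$$
\frac{d}{d\tau}\int_{\bar X}^X\frac{dr}{p(r)}=-\frac{\zeta+\omega}{p},
$$

which gives the bound on $X-\bar X$. Neither limit can thus be reached by time $T$.

The function $Xe^{-I}/p$ has bounded derivative, and it equals $-g'$ at $\bar X$. Consequently

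$$
J(T)-J(0)=-\int_0^Tg'\omega\,d\tau+O(s^{5/4})=\int_0^Tg\,d\omega-g(T)\omega(T)+O(s^{5/4}).
$$

Here $g(T)\omega(T)=O(s^{1.3})$ and $\int g\,d\omega=sv(m_\epsilon+G)$. The last bound in (12) follows from $\int|g'|\le2$. ∎

### D. Landing on the attracting branch

**Lemma 3.** *Let the noise be quiet. Suppose that at a time $\tau_0\le\ell/2$ we have $-\frac32\sqrt\ell\le X\le-b$ and $\eta=X_1^2\in[\ell/3,\ell]$, with $X_1>0$. Then $X$ stays in $[-2\sqrt\ell,-b]$ for a time $o(1)$, after which $X=-(1+o(1))X_1$. From then on $|\zeta|\le1/\ell$ and $X'=\frac12+o(1)$, until $X=-L$ at a time $T_1\le\tau_0+3\sqrt\ell$.*

*Proof.* During one unit of time in $[-2\sqrt\ell,-b]$, $\eta$ changes by $O(\sqrt\ell)$. At $X=-b$ we then have $\zeta\ge\ell/13$, so $X'<0$. At $X=-2\sqrt\ell$ we have $\zeta\le-2\ell$, so $X'>0$. Thus $X$ stays in this interval, and $|\zeta|\le C\ell$.

By (9), $|\zeta|'\le-b|\zeta|$ while $|\zeta|\ge1/\ell$. Hence $|\zeta|\le1/\ell$ after a time $O(\ell^{-1/2}\ln\ell)$. At that time $\varphi(X)=\eta-\zeta$ gives $X=-(1+o(1))X_1$. The bound $|\zeta|\le1/\ell$ persists while $X<0$, because $w<1/\ell$. The remaining claims follow from (9). ∎

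### E. A small oscillation

**Lemma 4.** *In Lemma 2, suppose $J_*\ge s^{1.2}$, and put $\Lambda=\ln(1/J_*)$. The path makes one small oscillation, with $X\le\sqrt\ell$, visits $X\le-b$, and returns to $X=-L$ with*

$$
J_{\rm in}=e^{-\Gamma}J_*+O(s^{5/4}),\qquad \Gamma=(1+o(1))\frac{\sqrt2}{3}\,h\Lambda^{3/2}. \tag{13}
$$

*Proof.* We have $0.8\ell\le\Lambda\le1.2\ell$ and $\zeta(T)\ge s^{0.87}\gg w$. While $X>0$, $\zeta$ increases and $(\ln\zeta)'=(2+o(1))X$.

Until $\zeta=1/\ell$ we have $X'=\frac12+o(1)$, so $d\ln\zeta/dX=(4+o(1))X$. Also $\ln\zeta(T)=-\Lambda+2L^2+o(\ell)$. Therefore $\zeta$ reaches $1/\ell$ at a point $X_1$ with

$$
X_1^2=\Lambda/2+o(\ell)\in[0.39\ell,\,0.61\ell].
$$

Next comes a fast jump. For up to one unit of time, and as long as $\zeta>0$, the relations $\eta'=X$ and $\varphi(X)<\eta$ give $\eta=X_1^2+o(\ell)$ and $|X|\le(1+o(1))X_1$. While $X\ge b$ we have $\zeta'\ge b\zeta$ and $\zeta\le\eta\le\ell$. So $X$ falls to $b$ within time $O(\ell^{-1/2}\ln\ell)$. For $|X|\le b$ we have $\zeta\ge\ell/10$. So $X$ decreases to $-b$ within a further time $O(\ell^{-1/2})$. Lemma 3 now brings the path to $X=-L$ at a time $T_1=O(\sqrt\ell)$.

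Estimate (11) applies on $[T,T_1]$. It gives $|K(T_1)|\le2s^{0.8}$, and hence $|\zeta(T_1)|\le s^{0.46}$. Convert between $J$ and $K$ at both ends by (10). The factors $e^{\kappa\zeta}$ and $e^{Q(X(T))-Q(L)}$ are $1+O(\ell s^{0.46})$. Since $J_*\le s^{0.8}$, we obtain the first formula in (13), with

$$
\Gamma=\int_T^{T_1}q\,d\tau+Q(L)-Q(-L).
$$

The jump and the landing last a time $o(1)$ and contribute $o(h\ell)$. On the slow parts $d\tau=(2+o(1))\,dX$. By (8),

$$
\Gamma=(1+o(1))\int_{-X_1}^{X_1}2hX^2\,dX=(1+o(1))\,\frac43\,hX_1^3 .
$$

Substituting $X_1^2=(1+o(1))\Lambda/2$ completes the proof. ∎

### F. A large oscillation

The descent along the left branch takes a time of order $1/h$. This can be too long for a uniform bound on the noise, so we use a supermartingale.

**Lemma 5.** *Fix $c>0$, and start at any point with $x\le-1-c$ and $y\ge F(x)$. With probability $1-O(\sqrt s)$, the path first reaches $X=-L$ with $J_{\rm in}=O(s^{1.3})$.*

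*Proof.* Initially $Y\ge f(X)\gg\ell$. While $Y>\ell$, the path cannot reach $X=-b$, because $X'=f(-b)-Y<0$ there. So $Y$ has drift at most $-b/2$ and reaches $\ell$ in finite time. Stop at that time.

Let $\xi=f(X)-Y$ and $\Xi=e^{\xi-Y}$, and let $\mathcal L$ be the generator of (7). For $X\le-b$, the derivative $f_X$ is negative and $|X|\le|f_X|\le Cf$. We have

$$
\mathcal L\Xi=\big(-|f_X|\,\xi+2|X|-2\Delta+2s^2\big)\,\Xi .
$$

This is negative if $\xi\ge3$. If $\xi\le3$, then $f\le2Y$, and

$$
\mathcal L\Xi\le CY(1+|\xi|)e^{\xi}e^{-Y}\le CYe^{-Y}.
$$

On the other hand $\mathcal Le^{-Y/2}\ge e^{-Y/2}$. Thus the stopped process $\Xi-e^{-Y/2}$ is a local supermartingale that is bounded below. Initially $\Xi\le s$, so $\mathbb E\,\Xi\le2\sqrt s$ at the stopping time.

With probability at least $1-2\sqrt s$ we therefore have $f(X)\le2\ell$ at that time, and so $X\ge-\frac32\sqrt\ell$. Restart the noise there. If it is quiet, Lemma 3 applies with $\eta=\ell$, and $|K(0)|\le C\ell e^{-\kappa\ell}=s^{2-o(1)}$. Equations (11) and (10), with $Q(-L)\le0$, give the claim. ∎

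**Lemma 6.** *In Lemma 2, suppose $J_*\le-s^{1.2}$. Outside a further event of probability $O(\sqrt s)$, the path makes one large oscillation, which reaches $x=1.9$. It then visits $X\le-b$ and returns to $X=-L$ with $J_{\rm in}=O(s^{1.3})$.*

*Proof.* Now $\zeta(T)\le-s^{0.87}$, so $|\zeta|$ increases and $X'\ge p$. For $x\le-\frac34$ we have $p\le0.58$, and (9) gives

$$
\frac{d\ln|\zeta|}{dX}\ge X\quad(|\zeta|\le1),\qquad \frac{d|\zeta|}{dX}\ge X\quad(|\zeta|\ge1).
$$

Hence $|\zeta|$ reaches $1$ at some $X_2\le2\sqrt\ell$, after a time $O(\sqrt\ell)$, with $\eta=O(\ell)$. Thereafter $X'\ge1+(X^2-X_2^2)/2$. The path thus reaches $x=-\frac34$ in a further time $O(1)$, during which $\eta$ gains $O(\ln(1/h))$. By (2), $y=-\frac23+o(1)$ at that moment.

Return to the variables of (1) and restart $B$. With probability $1-O(\sigma)$ we have $|\sigma B_t|\le\sqrt\sigma$ for $t\le4$. On this event the path moves in three stages.

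1. On $[-\frac34,1.9]$ we have $F\ge-0.61$. So $x$ increases to $1.9$ in time $O(\epsilon)$, while $y$ changes by $o(1)$.
2. Until $x$ first falls to $\frac12$, the drift of $y$ exceeds $1.4$. Hence $y\ge-0.7$ and $x\le2.1$. If this stage lasts until $t=2$, then $y>1$ and $\epsilon\dot x\le-\frac13$ from then on. The stage therefore ends before $t=3$. When $x$ first falls to $1$ we must have $y\ge F(1)=\frac23$, so $y\ge\frac23-o(1)$ at the end of the stage.
3. On $[-\frac32,\frac12]$ we have $F\le0.46$. So $x$ decreases to $-\frac32$ in time $O(\epsilon)$, with $y\ge0.6$.

Lemma 5 applies from this point. ∎

### G. Proof of Theorem 2

By induction, each $Z_k$ is nondecreasing in $\rho$ and $m$ when the $G_k$ are fixed. Hence so is $S_k$, which is also continuous in these parameters.

(a) We have $S_1=\Phi(m)$ and

$$
S_2=\int_0^\infty\Phi'(z-m)\,\Phi(\rho z+m)\,dz .
$$

Thus $S_2>S_1^2$ if $\rho>0$. If $\rho=0$, then $S_k=\Phi(m)^k$ for all $k$. Monotonicity in $\rho$ gives the statement about $\nu$.

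(b) For $\rho=1$, the chain is a random walk until its first negative value. For a random walk $\Sigma_k$ started at zero, the Sparre Andersen identity [11, Sec. XII.7] states that

$$
\sum_{k\ge0}t^k\,\mathbb P(\Sigma_1>0,\dots,\Sigma_k>0)=\exp\sum_{k\ge1}\frac{t^k}{k}\,\mathbb P(\Sigma_k>0).
$$

This is (6). Letting $t\uparrow1$ gives $\nu$. At $m=0$ the right side is $(1-t)^{-1/2}$, which gives $S_k$.

(c) If $\rho<1$, then $\mathbb E[(Z_{k+1})_+\mid Z_k]\le\rho(Z_k)_++|m|+1$. By Foster's criterion, $(Z_k)_+$ returns to a bounded interval in uniformly bounded mean time. From that interval the next value of the chain is negative with probability bounded below. So $\sum S_k<\infty$. By (b), the sum is also finite for $\rho=1$, $m<0$.

At all these points, monotonicity and dominated convergence show that $\sum S_k$ is continuous. At the remaining points the sum is infinite, and Fatou's lemma shows that $\nu$ is continuous there too.

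(d) We use the standard likelihood ratio argument [12]. Let $\pi_k$ be the density of $Z_k$ on the event $\{N\ge k\}$. The ratio

$$
\frac{\pi_2(z)}{\pi_1(z)}=\int_0^\infty\pi_1(r)\,e^{\rho r(z-m)-\rho^2r^2/2}\,dr
$$

is nondecreasing in $z$.

Suppose $\pi_{k+1}/\pi_k$ is nondecreasing. Then $\pi_{k+2}(z)/\pi_{k+1}(z)$ is the mean of this function under the probability density proportional to $\pi_k(r)\Phi'(z-\rho r-m)$ on $r>0$. The $z$-derivative of this mean is $\rho$ times the covariance of the function with $r$, which is nonnegative. By induction, the law of $Z_k$ given $N\ge k$ increases stochastically with $k$. This includes the first step, since $Z_0=0$.

The hazard is the mean of the nonincreasing function $\Phi(-m-\rho z)$ under that law, so it is nonincreasing. Finally, $\mathbb P(N=k)$ is the product of the hazard and $S_k$, and $S_k$ is strictly decreasing. ∎

### H. Proof of Theorem 1

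Let $\tau_1$ be the first time at which $X=-L$. After $\tau_k+T$, wait for a visit to $X\le-b$, and let $\tau_{k+1}$ be the next time at which $X=-L$. Let $G_k$ be the variable $G$ of Section IV C for the noise restarted at $\tau_k$. If $\tau_k=\infty$, take $G_k$ from an auxiliary independent normal sequence. Since $\tau_{k+1}\ge\tau_k+T$, the strong Markov property shows that the $G_k$ are independent and standard normal.

*The return map.* Lemma 5 gives the first entry value. Condition on the past at $\tau_k$, and suppose $|J_{\rm in}|\le s^{0.82}$. By (12) and the bounded density of $G_k$, the event that the noise is quiet and $|J_*|<s^{1.2}$ has probability $O(s^{1/5})$. All other exceptional events in Lemmas 2, 4 and 6 have probability $O(\sqrt s)$.

Outside these events, the modulus of the entry value grows by at most $5w$ per oscillation. Since $5nw\le5\ell^2s^{5/6}\le s^{0.82}$, the argument can be repeated $n$ times. The total failure probability is $O(ns^{1/5})=O(s^{1/30})$. This proves (b).

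On the remaining event, let $A_k=J_*/(sv)$ for the $k$th passage, and put $A_0=0$. The $k$th oscillation is large exactly when $A_k<0$. Lemmas 2, 4 and 6 give

$$
A_{k+1}=\theta_k(A_k)_++m_\epsilon+G_{k+1}+O(s^{1/4}). \tag{14}
$$

When $A_k>0$, the factor is

$$
\theta_k=\exp\Big(-(1+o(1))\frac{\sqrt2}{3}\,h\Lambda_k^{3/2}\Big)\le1,\qquad \Lambda_k=\ell-\ln(vA_k)\in[0.8\ell,1.2\ell].
$$

*Comparison.* Fix $\delta>0$, and put $\rho^-=(\rho-\delta)_+$ and $\rho^+=\min(\rho+\delta,1)$. We claim that for small $\epsilon$ and all $A_k>0$,

$$
\rho^-A_k-\delta/2\le\theta_kA_k\le\rho^+A_k. \tag{15}
$$

If $\rho=1$, this holds because $\theta_k\to1$ uniformly and $\theta_k\le1$.

If $\rho<1$, the $\theta_k$ are bounded away from $1$. The additive terms in (14) are $O(\ell^2)$ by (12), so $A_k\le C\ell^2$. Then $\Lambda_k\ge(1-o(1))\ell$, which gives the upper bound. If $A_k\ge\delta/2$, then $\Lambda_k=(1+o(1))\ell$ and $\theta_k\to\rho$, which gives the lower bound. If $A_k<\delta/2$, the lower bound is trivial.

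Let $Z_k^\pm$ be the chains (4) with parameters $(\rho^\pm,m\pm\delta)$, driven by the same $G_k$. By (14), (15) and induction, both $A_k$ and $Z_k$ lie in $[Z_k^-,Z_k^+]$ for $k\le n$. The expected fraction of disagreements is therefore at most

$$
O(s^{1/30})+\frac1n\sum_{k=1}^n\big[\mathbb P(Z_k^-<0)-\mathbb P(Z_k^+<0)\big].
$$

Passing to subsequences, we may assume that $n$ is constant or tends to infinity. If $n$ is constant, the sum tends to zero with $\delta$, because $Z_k^\pm\to Z_k$ and $Z_k$ has a density. If $n\to\infty$, the elementary renewal theorem shows that the average tends to

$$
\nu(\rho^-,m-\delta)-\nu(\rho^+,m+\delta).
$$

This tends to zero with $\delta$ by Theorem 2(c), which proves (a). ∎

## V. Conclusion

In the canard window, weak noise turns the FHN model into the two-parameter chain (4). Each passage through the fold adds a Gaussian increment, each small oscillation contracts the accumulated displacement by $\rho$, and each spike erases it. This gives the joint law of the numbers of small oscillations and the fraction of spikes. It also shows that successive passages become independent only when $\epsilon^{1/3}\ln(1/s)\to\infty$.

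The theorem is asymptotic in $\epsilon$, assumes noise in the control parameter only, and covers records of up to $s^{-1/6}$ oscillations. We have not treated infinitely long records at fixed $\epsilon$. The preferred counts observed in the glow discharge lie outside the limit laws found here. Explaining them requires another parameter regime or a further ingredient, such as a second slow variable.
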